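\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Nn}{\mathbf Z_{\ge0}}
\newcommand{\PF}{\mathit{PF}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Top}{top}
\DeclareMathOperator{\Low}{low}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
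\DeclareMathOperator{\sch}{sch}

\title[Bases for Harmonic Polynomials in Every Degree]{Bases for Diagonally Alternating Harmonic Polynomials in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H_n$ be the space of diagonal harmonics, $A_n$ its alternating part, $\Delta_n$ the Vandermonde determinant and $E_a=\sum_i y_i\partial_{x_i}^a$. Bergeron and Chen constructed a basis of $A_n^{k,l}=\Span\{E_\lambda\Delta_n:|\lambda|=k,\ \ell(\lambda)=l\}$ under the hypothesis $k<n$. We attach to each Dyck path $g$ a determinant $F_g$ in the operators $E_a$, and show that the polynomials $F_g\Delta_n$ give a basis of $A_n^{k,l}$ for all $n$, $k$ and $l$. We also prove a 1998 conjecture of Allen: replacing the power sums by the $E_a$ in the Schur functions $s_\lambda$, $\lambda\subseteq(n-1,\ldots,1)$, and applying the result to $\Delta_n$ yields a basis of $A_n$. The same holds for complete symmetric functions and for Jack polynomials. For the whole space $H_n$ we obtain two explicit bases. One is bihomogeneous. The other is given by a product formula, is indexed by parking functions, and is permuted by the symmetric group up to sign.
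\end{abstract}

\maketitle

\section{Introduction}

The diagonal harmonics are the polynomials in $X_n=\{x_1,\ldots,x_n\}$ and $Y_n=\{y_1,\ldots,y_n\}$ that form the space
$$H_n=\Big\{P\in\Q[X_n,Y_n]:\ \sum_{i=1}^n\partial_{x_i}^a\partial_{y_i}^bP=0\ \hbox{ whenever } a+b>0\Big\}.$$
The symmetric group $S_n$ acts on $H_n$ by permuting the pairs $(x_i,y_i)$, and we let $A_n$ be the subspace of alternating elements. Put $N=\binom n2$. We write $A_n^{k,l}$ for the component of $A_n$ of degree $N-k$ in $X_n$ and degree $l$ in $Y_n$. The dimensions of these components are the coefficients of the $(q,t)$-Catalan polynomial~\cite{GHag,Hag,Haim}.

Consider the Vandermonde determinant and the polarization operators
$$\Delta_n=\det\big\|x_i^{j}/j!\big\|_{1\le i\le n,\ 0\le j<n},\qquad E_a=\sum_{i=1}^ny_i\partial_{x_i}^a\quad(a\ge1).$$
Haiman~\cite{Haim} proved that $H_n$ has dimension $(n+1)^{n-1}$ and is generated from $\Delta_n$ by the $E_a$ and the $\partial_{x_i}$. In particular the polynomials $E_{\lambda_1}\cdots E_{\lambda_l}\Delta_n$ with $|\lambda|=k$ span $A_n^{k,l}$. They satisfy many relations, and the problem is to name operators that produce a basis.

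Bergeron and Chen~\cite{BC} solved this problem for $k<n$, using products of determinants in the $E_a$. They also treated $l\le2$, and reported a solution for $l=3$. For the full range $0\le k\le N$, Allen~\cite{Allen} had conjectured a basis made from Schur functions; Garsia and Zabrocki~\cite{GZ} restate this conjecture and compute bases for $n=5,6$. More is known about the dual space of diagonal coinvariants. Lee and Li~\cite{LL} gave bases of its alternating part in the bidegrees where the dimension attains a bound by partition numbers. Carlsson and Oblomkov~\cite{CO} found a monomial basis of the coinvariants in all bidegrees, and Jiang~\cite{Jiang} gave a basis of the alternating part by bivariate Vandermonde determinants. These bases consist of classes in a quotient ring, and their representatives are in general not harmonic.

Our first result (Theorem~\ref{thm:alt}) removes the hypothesis $k<n$. Let $E(z)=\sum_{a\ge1}E_az^a$. For the area sequence $g=(g_1,\ldots,g_n)$ of a Dyck path, let $d_i$ be the number of $j>i$ with $g_j\in\{g_i,g_i-1\}$, and set
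$$F_g=\det\big\|\,[z^j]\,z^{d_i}E(z)^{g_i}\big\|_{1\le i\le n,\ 0\le j<n}.$$
We show that the $F_g\Delta_n$ with $\sum d_i=N-k$ and $\sum g_i=l$ form a basis of $A_n^{k,l}$, for all $n,k,l$. Similar determinants give a bihomogeneous basis of $H_n$ (Theorem~\ref{thm:bihom}).

Our second result (Theorem~\ref{thm:allen}) is Allen's conjecture. For a symmetric function $f$, let $f(E)$ be the operator obtained by replacing the $a^{th}$ power sum by $E_a$, and let $\delta=(n-1,\ldots,1,0)$. Then
$$\{s_\lambda(E)\Delta_n:\lambda\subseteq\delta\}$$
is a basis of $A_n$. One may use Jack polynomials, or the products $h_\lambda$ (Corollary~\ref{cor:h}), in place of $s_\lambda$. We also describe all linear relations among the $E_\lambda\Delta_n$ (Corollary~\ref{cor:rel}).

Our third result (Theorem~\ref{thm:park}) is that the polynomials
\begin{equation}\label{eq:B}
B_\mu=\prod_{i=1}^n\Big(\sum_{r=0}^{\mu_i}h_{\mu_i-r}(E)\,\frac{\partial_{x_i}^r}{r!}\Big)\Delta_n ,
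\end{equation}
where $\mu$ runs over the parking functions, form a basis of $H_n$. They satisfy $\sigma B_\mu=\sgn(\sigma)B_{\sigma\mu}$. Thus the isomorphism between $H_n$ and the sign-twisted parking function module, known from the character formula of~\cite{Haim}, is given by an explicit map.

The proofs share one idea. The dual of $H_n$ is spanned by certain Wronskians, and these are the leading forms of Wronskians whose expansions involve only parking functions. Haiman's two theorems then show that there are no other leading forms, and positivity of a scalar product turns this into a statement about bases. Sections~\ref{sec:dyck} and~\ref{sec:lead} fix the notation, and Section~\ref{sec:F} introduces the Wronskians. Sections~\ref{sec:park} and~\ref{sec:allen} treat parking functions and Schur functions. The bihomogeneous bases need an insertion argument (Section~\ref{sec:ins}) and are obtained in Section~\ref{sec:bihom}. Their index sets are those of~\cite{CO,Jiang}, but we do not assume the results of those papers.

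\section{Dyck sequences and parking functions}\label{sec:dyck}

This section collects the objects that index our bases. For $p,q\in\Nn^n$ we write $|p|=\sum p_i$, $p!=\prod p_i!$ and $p^q=\prod p_i^{q_i}$, with $0^0=1$. A {\sl lattice diagram} is a list $L=[(p_1,q_1),\ldots,(p_n,q_n)]$ of cells in $\Nn^2$. We also write it as $L=(p,q)$, and put $L^t=(q,p)$. The cells with second coordinate $r$ form {\sl row} $r$.

\begin{definition}
A {\sl Dyck sequence} is a sequence $g\in\Nn^n$ with $g_1=0$ and $g_{i+1}\le g_i+1$. We set
$$d_i=\#\{j>i:\ g_j\in\{g_i,g_i-1\}\},\qquad L(g)=[(d_1,g_1),\ldots,(d_n,g_n)],$$
and we let $\area(g)=\sum g_i$ and $\dinv(g)=\sum d_i$.
\end{definition}

There are $C_n=\frac1{n+1}\binom{2n}n$ Dyck sequences, and as many partitions $\lambda\subseteq\delta$.

\begin{example}
For $g=(0,1,2,0)$ we have $L(g)=[(1,0),(1,1),(0,2),(0,0)]$, so $\area(g)=3$ and $\dinv(g)=2$.
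\end{example}

\begin{lemma}\label{lem:adm}
Let $L$ have distinct cells, $m_r$ of them in row $r$, and put $m_{-1}=1$. Suppose that every cell $(d,r)$ of $L$ satisfies $d\le m_{r-1}+m_r-2$. Then $L$ is a reordering of $L(g)$ for some Dyck sequence $g$.
\end{lemma}

\begin{proof}
The hypothesis shows that $m_r>0$ implies $m_{r-1}>0$, and that row $0$ consists of $(0,0),\ldots,(m_0-1,0)$. Start with $m_0$ zeros, and treat the nonempty rows $r=1,2,\ldots$ in turn. Form the word in $m_{r-1}$ letters $r-1$ and $m_r$ letters $r$ such that the letter with $d$ letters to its right equals $r$ exactly when $(d,r)$ is a cell of $L$. By hypothesis this word begins with $r-1$. Insert each of its blocks of $r$'s in the current sequence, directly after the corresponding letter $r-1$. We keep a Dyck sequence, the new letters give row $r$ of $L$, and the earlier rows are unchanged.
\end{proof}

\begin{definition}
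For $w\in\Nn^n$, let $\varepsilon(w)$ be the sign of $w$ if $w$ is a rearrangement of $(0,1,\ldots,n-1)$, and let $\varepsilon(w)=0$ otherwise. A vector $\mu\in\Nn^n$ is a {\sl parking function} if $\varepsilon(\mu+p)\ne0$ for some $p\in\Nn^n$.
\end{definition}

Equivalently, the decreasing rearrangement of $\mu$ is contained in $\delta$. The set $\PF_n$ of parking functions has $(n+1)^{n-1}$ elements~\cite{Hag}. The group $S_n$ acts on it by $(\sigma\mu)_{\sigma(i)}=\mu_i$.

\section{Operators and their leading forms}\label{sec:lead}

Here we encode operators by polynomials and define the filtration used throughout. Let
$$R=\Q[u_1,\ldots,u_n,t_1,t_2,\ldots],\qquad \Lambda=\Q[t_1,t_2,\ldots].$$
We identify $\Lambda$ with the ring of symmetric functions, $t_a$ being the $a^{th}$ power sum. The operators $\partial_{x_i}$ and $E_a$ commute, so each $f\in R$ defines an operator $\widehat f$ through $u_i\mapsto\partial_{x_i}$ and $t_a\mapsto E_a$. For $f\in\Lambda$ this is the operator $f(E)$ of the introduction.

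The ring $R$ has two gradings. For the {\sl weight}, $u_i$ has degree $1$ and $t_a$ has degree $a$. For the {\sl length}, $u_i$ has degree $0$ and $t_a$ has degree $1$. If $f$ has weight $k$ and length $l$, then $\widehat f\Delta_n$ has bidegree $(N-k,l)$.

\begin{theorem}[Haiman~\cite{Haim}]\label{thm:haiman}
We have $H_n=\{\widehat f\Delta_n:f\in R\}$ and $\dim H_n=(n+1)^{n-1}$.
\end{theorem}

Let $S_n$ act on $R$ by permuting the $u_i$. A symmetric polynomial in the $\partial_{x_i}$ with no constant term annihilates $\Delta_n$. Therefore
\begin{equation}\label{eq:sym}
\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma(\widehat f\Delta_n)=\sum_{\sigma\in S_n}\widehat{\sigma f}\,\Delta_n=n!\,\widehat{f_0}\,\Delta_n,\qquad\hbox{where }f_0=f|_{u=0}.
\end{equation}
It follows that $A_n=\{\widehat f\Delta_n:f\in\Lambda\}$.

We give $R$ the positive definite scalar product for which distinct monomials are orthogonal and $\langle u^\beta t^\gamma,u^\beta t^\gamma\rangle=\beta!\,\gamma!$. A {\sl rescaling} is a ring automorphism $\rho$ of $R$ with $\rho(u_i)=u_i$ and $\rho(t_a)=c_at_a$, where all $c_a>0$. It preserves both gradings, and $\langle\rho f,f\rangle>0$ for $f\neq0$.

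The {\sl leading form} $\Top(f)$ of $f\ne0$ is its nonzero component of greatest length. For a finite-dimensional subspace $V\subseteq R$, let $\Top(V)$ be the span of the leading forms of its elements. Let $V_{\le l}$ consist of the elements of $V$ having no component of length greater than $l$. Taking the component of length $l$ gives an isomorphism
\begin{equation}\label{eq:gr}
V_{\le l}/V_{\le l-1}\ \cong\ \Top(V)_l ,
\end{equation}
where the subscript $l$ denotes the part of length $l$. In particular $\dim\Top(V)=\dim V$.

\section{F-Operators of a lattice diagram}\label{sec:F}

We now define the determinants and show that they describe the coefficients of harmonic polynomials. In every $n\times n$ determinant below, rows are indexed by $1\le i\le n$ and columns by $0\le j<n$. Put $t(z)=\sum_{a\ge1}t_az^a$.

\begin{definition}
For a lattice diagram $L=(p,q)$, let
$$G_L=\det\big\|[z^j]\,z^{p_i}t(z)^{q_i}e^{u_iz}\big\|,\qquad W_L=\det\big\|[z^j]\,z^{p_i}t(z)^{q_i}\big\|,\qquad F_L=\widehat{W_L}.$$
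Let $\cG\subseteq R$ and $\cW\subseteq\Lambda$ be the spans of all the $G_L$ and of all the $W_L$. For a Dyck sequence $g$ we write $F_g=F_{L(g)}$.
\end{definition}

Both $G_L$ and $W_L=G_L|_{u=0}$ have weight $N-|p|$ and length $|q|$. Hence $\cG$ and $\cW$ are bigraded and of finite dimension. The polynomial $W_L$ is alternating in the cells of $L$.

\begin{remark}
Let $n>\tau_m>\cdots>\tau_1>0$. Take for $L$ the cells $(0,0),\ldots,(n-m-1,0)$ together with the cells $(n-b-\tau_{m-b+1},1)$ for $1\le b\le m$. Then
$$F_L=\pm\det\big\|E_{\tau_{m-b+1}+b-a}\big\|_{1\le a,b\le m},$$
which is the column operator of~\cite{BC}. So those operators belong to diagrams with two rows.
\end{remark}

The next lemma comes from an exponential generating function, a device also used in~\cite[Section 4]{Haim} and~\cite[Section 5]{Ercan}.

\begin{lemma}\label{lem:coef}
For every $f\in R$,
$$\widehat f\Delta_n=\sum_{L=(p,q)}\langle f,G_L\rangle\,\frac{x^py^q}{p!\,q!}.$$
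\end{lemma}

\begin{proof}
We have
$$\exp\Big(\sum_iu_i\partial_{x_i}+\sum_at_aE_a\Big)=\prod_i\exp\big(u_i\partial_{x_i}+y_i\,t(\partial_{x_i})\big).$$
The $i^{th}$ factor acts only on row $i$ of $\Delta_n=\det\|[z^j]e^{x_iz}\|$, where $\partial_{x_i}$ acts as multiplication by $z$. So this operator sends $\Delta_n$ to
$$\det\big\|[z^j]\,e^{x_iz+y_it(z)+u_iz}\big\|=\sum_LG_L\,\frac{x^py^q}{p!\,q!}.$$
Extracting the coefficient of $u^\beta t^\gamma$ proves the lemma for $f=u^\beta t^\gamma$.
\end{proof}

\begin{corollary}\label{cor:dual}
\hbox{\rm(a)} The map $f\mapsto\widehat f\Delta_n$ has kernel $\cG^\perp$ on $R$ and kernel $\cW^\perp\cap\Lambda$ on $\Lambda$. It restricts to isomorphisms $\cG\to H_n$ and $\cW\to A_n$.

\noindent\hbox{\rm(b)} We have $\sum c_LG_L=0$ if and only if $\sum c_LG_{L^t}=0$.
\end{corollary}

\begin{proof}
For $f\in\Lambda$ we have $\langle f,G_L\rangle=\langle f,W_L\rangle$. Part (a) now follows from Lemma~\ref{lem:coef}, Theorem~\ref{thm:haiman} and Eq~\eqref{eq:sym}, since the scalar product is positive definite. By the same lemma, $\sum c_LG_L=0$ exactly when the functional $\sum c_L\,p!\,q!\,[x^py^q]$ vanishes on $H_n$. Part (b) follows, as $H_n$ is stable under the exchange of $X_n$ and $Y_n$.
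\end{proof}

The following positivity argument is of the kind used by de Boor and Ron~\cite{dBR} in polynomial interpolation.

\begin{lemma}\label{lem:pos}
Let $\rho$ be a rescaling. If $V\subseteq R$ is finite-dimensional and $\Top(V)=\cG$, then $f\mapsto\widehat{\rho f}\,\Delta_n$ is an isomorphism $V\to H_n$. If $V\subseteq\Lambda$ is finite-dimensional and $\Top(V)=\cW$, then it is an isomorphism $V\to A_n$.
\end{lemma}

\begin{proof}
The dimensions agree. Suppose that $0\ne f\in V$ is sent to $0$. By Corollary~\ref{cor:dual}(a), $\rho f$ is orthogonal to $\Top(V)$. Components of different lengths are orthogonal, so
$$0=\langle\rho f,\Top(f)\rangle=\langle\rho\Top(f),\Top(f)\rangle>0,$$
which is absurd.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $\phi,f_1,\ldots,f_n\in R[[z]]$ with $\phi(0)=1$. Then $\det\|[z^j]\phi f_i\|=\det\|[z^j]f_i\|$.
\end{lemma}

\begin{proof}
The first matrix is the second one multiplied on the right by the unitriangular matrix $\|[z^{j-j'}]\phi\|_{0\le j',j<n}$.
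\end{proof}

\section{A basis of the space of diagonal harmonics}\label{sec:park}

In this section we identify $\cG$ with the space of leading forms of a space indexed by parking functions. Let $\vartheta=z\frac{d}{dz}$ and
$$h(z)=\sum_{m\ge0}h_mz^m=\exp\Big(\sum_{a\ge1}\frac{t_az^a}{a}\Big),\qquad\hbox{so that}\qquad\vartheta h(z)=t(z)h(z).$$
For $\mu\in\Nn^n$ we put
$$D_\mu=\prod_{i=1}^n[z^{\mu_i}]\,e^{u_iz}h(z),\qquad\hbox{and we let}\qquad\cD=\Span\{D_\mu:\mu\in\PF_n\}.$$
The polynomial in Eq~\eqref{eq:B} is $B_\mu=\widehat{D_\mu}\Delta_n$.

\begin{lemma}\label{lem:deform}
For $L=(p,q)$, the element
\begin{equation}\label{eq:Gtilde}
\widetilde G_L=\sum_{\mu\in\PF_n}\varepsilon(\mu+p)\,\mu^q\,D_\mu
\end{equation}
of $\cD$ equals $G_L$ plus terms of length less than $|q|$.
\end{lemma}

\begin{proof}
The operator $\vartheta^{q_i}$ multiplies the coefficient of $z^m$ by $m^{q_i}$, and $\varepsilon(\mu+p)=0$ for $\mu\notin\PF_n$. Hence the Leibniz expansion of the determinant gives
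$$\widetilde G_L=\det\big\|[z^j]\,z^{p_i}\vartheta^{q_i}\big(e^{u_iz}h(z)\big)\big\|.$$
For any series $f$,
$$\vartheta\big(e^{u_iz}h(z)f\big)=e^{u_iz}h(z)\big(t(z)f+u_izf+\vartheta f\big).$$
By induction, $\vartheta^{q_i}(e^{u_iz}h(z))=e^{u_iz}h(z)\big(t(z)^{q_i}+f_i\big)$, where the coefficients of $f_i$ contain only terms of length less than $q_i$. Lemma~\ref{lem:unit} removes the common factor $h(z)$, so
$$\widetilde G_L=\det\big\|[z^j]\,z^{p_i}e^{u_iz}\big(t(z)^{q_i}+f_i\big)\big\|.$$
Expanding by multilinearity in the rows proves the claim.
\end{proof}

\begin{theorem}\label{thm:park}
We have $\Top(\cD)=\cG$. The set $\{B_\mu:\mu\in\PF_n\}$ is a basis of $H_n$. The polynomial $B_\mu$ is homogeneous of degree $N-|\mu|$ in $X_n$, and $\sigma B_\mu=\sgn(\sigma)B_{\sigma\mu}$ for $\sigma\in S_n$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:deform} gives $\cG\subseteq\Top(\cD)$. By Theorem~\ref{thm:haiman} and Corollary~\ref{cor:dual}(a),
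$$(n+1)^{n-1}=\dim\cG\le\dim\Top(\cD)=\dim\cD\le|\PF_n|=(n+1)^{n-1}.$$
So $\Top(\cD)=\cG$ and the $D_\mu$ are a basis of $\cD$. By Lemma~\ref{lem:pos}, the $B_\mu$ are a basis of $H_n$. The last assertions hold because $D_\mu$ has weight $|\mu|$ and $\sigma D_\mu=D_{\sigma\mu}$.
\end{proof}

\begin{example}
For $n=2$ the basis is
$$B_{00}=x_2-x_1,\qquad B_{10}=y_2-y_1-1,\qquad B_{01}=y_2-y_1+1.$$
\end{example}

\begin{corollary}\label{cor:h}
The set $\{h_\lambda(E)\Delta_n:\lambda\subseteq\delta\}$ is a basis of $A_n$. In particular $\dim\cW=\dim A_n=C_n$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:park}, the sums $\sum_\sigma B_{\sigma\lambda}$, one for each orbit of $S_n$ on $\PF_n$, form a basis of $A_n$. These orbits are represented by the partitions $\lambda\subseteq\delta$. Since $D_\lambda|_{u=0}=h_\lambda$, Eq~\eqref{eq:sym} shows that $\sum_\sigma B_{\sigma\lambda}=n!\,h_\lambda(E)\Delta_n$.
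\end{proof}

\section{Schur operators on the alternating diagonal harmonics}\label{sec:allen}

To pass from $h_\lambda$ to $s_\lambda$ we replace $\vartheta$ by Cherednik's operators. This costs no more for Jack polynomials than for Schur functions. Fix a rational number $\alpha>0$. Let $P_\lambda$ and $Q_\lambda$ be the Jack symmetric functions with parameter $\alpha$. They are nonzero multiples of each other, and both equal $s_\lambda$ when $\alpha=1$. Their Cauchy identity~\cite[Section VI.10]{Mac} reads
\begin{equation}\label{eq:cauchy}
\Omega:=\prod_{i=1}^nh(z_i)^{1/\alpha}=\sum_{\ell(\lambda)\le n}P_\lambda(z_1,\ldots,z_n)\,Q_\lambda,\qquad Q_\lambda\in\Lambda.
\end{equation}

We use the following facts from Knop and Sahi~\cite{KS}. The Cherednik operators on $\Q[z_1,\ldots,z_n]$ have the form $U_i=\alpha z_i\partial_{z_i}+\Gamma_i$. Here $\Gamma_i$ is built from divided differences; it preserves degree and commutes with multiplication by symmetric polynomials. The nonsymmetric Jack polynomials $\zeta_\eta$, $\eta\in\Nn^n$, are homogeneous and form a basis of joint eigenvectors of the $U_i$. For a partition $\lambda$ padded with zeros to $n$ entries, let $M_\lambda$ be the span of the $\zeta_\eta$ with $\eta$ a rearrangement of $\lambda$. Then:
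\begin{enumerate}
\item[1.] $\zeta_\eta=z^\eta+{}$lower monomials, for a fixed partial order on $\Nn^n$;
\item[2.] $M_\lambda$ is stable under $S_n$ and contains $P_\lambda(z_1,\ldots,z_n)$;
\item[3.] $z_n\,\zeta_\eta(z_n,z_1,\ldots,z_{n-1})=\zeta_{(\eta_2,\ldots,\eta_n,\eta_1+1)}(z_1,\ldots,z_n)$.
\end{enumerate}
For a power series $f$ in $z_1,\ldots,z_n$, define $I(f)=\sum_w\varepsilon(w)\,[z^w]f$. For $q\in\Nn^n$, write $U^q=U_1^{q_1}\cdots U_n^{q_n}$.

\begin{lemma}\label{lem:vanish}
If $\lambda\not\subseteq\delta$, then $I\big(z^pU^qP_\lambda(z_1,\ldots,z_n)\big)=0$ for all $p,q\in\Nn^n$.
\end{lemma}

\begin{proof}
By Properties 2 and 3, $z_nM_\lambda$ lies in the sum of the $M_\nu$ with $\nu$ obtained by adding one cell to $\lambda$. The same holds for each $z_iM_\lambda$, because all the $M_\nu$ are $S_n$-stable. As $U^qP_\lambda\in M_\lambda$, we get
$$z^pU^qP_\lambda\in\sum_{\nu\supseteq\lambda}M_\nu.$$
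It remains to show that $I$ vanishes on $M_\nu$ for $\nu\ne\delta$. Suppose that $f\in M_\nu$ and $I(f)\ne0$. Then $|\nu|=N$, and $\sum_\sigma\sgn(\sigma)\sigma f$ is a nonzero alternating element of $M_\nu$. By Property 1, this element contains a monomial $z^\eta$ with $\eta$ a rearrangement of $\nu$. The monomials of an alternating polynomial have distinct exponents. So the $n$ entries of $\nu$ are distinct, and $|\nu|=N$ forces $\nu=\delta$.
\end{proof}

\begin{theorem}\label{thm:allen}
Let $\cJ=\Span\{P_\lambda:\lambda\subseteq\delta\}\subseteq\Lambda$. Then $\Top(\cJ)=\cW$, and $\{P_\lambda(E)\Delta_n:\lambda\subseteq\delta\}$ is a basis of $A_n$. In particular
$$\{s_\lambda(E)\Delta_n:\lambda\subseteq\delta\}$$
is a basis of $A_n$. These sets remain bases if each $E_a$ is replaced by $c_aE_a$ with $c_a>0$.
\end{theorem}

\begin{proof}
For $L=(p,q)$ let $\widetilde W_L=I(z^pU^q\Omega)$, where the $U_i$ act $\Lambda$-linearly. By Eq~\eqref{eq:cauchy} and Lemma~\ref{lem:vanish}, $\widetilde W_L$ belongs to $\cJ$.

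Since $\Omega$ is symmetric and $\alpha z_i\partial_{z_i}\Omega=t(z_i)\Omega$, we have $U_i(\Omega f)=\Omega\,(t(z_i)f+U_if)$. The operators $U_i$ do not change length. By induction,
$$U^q\Omega=\Omega\cdot\Big(\prod_it(z_i)^{q_i}+\hbox{terms of length less than }|q|\Big).$$
Now $I(\prod_if_i(z_i))=\det\|[z^j]f_i\|$. So Lemma~\ref{lem:unit} gives $I(\Omega f)=I(f)$ for every monomial $f$, and hence for every series $f$. It follows that $\widetilde W_L$ equals $W_L$ plus terms of length less than $|q|$.

Thus $\cW\subseteq\Top(\cJ)$. Both spaces have dimension $C_n$, by Corollary~\ref{cor:h}, so they are equal. Lemma~\ref{lem:pos} completes the proof.
\end{proof}

The theorem also determines the relations among the $E_\nu\Delta_n$. Let $\Low(f)$ be the nonzero component of least length of $f\ne0$, let $\rho_0$ be the rescaling $t_a\mapsto at_a$, and let $\chi^\lambda_\nu$ be the irreducible characters of the symmetric groups.

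\begin{corollary}\label{cor:rel}
\hbox{\rm(a)} The ideal $\{f\in\Lambda:\widehat f\Delta_n=0\}$ is spanned by the elements $\rho_0\Low(f)$, where $f$ runs over the nonzero linear combinations of the $s_\lambda$ with $\lambda\not\subseteq\delta$.

\noindent\hbox{\rm(b)} The sum $\sum_{l'\ge l}\dim A_n^{k,l'}$ is the rank of the matrix $\|\chi^\lambda_\nu\|$ whose rows are the $\lambda\vdash k$ with $\lambda\subseteq\delta$ and whose columns are the $\nu\vdash k$ with $\ell(\nu)\ge l$.
\end{corollary}

\begin{proof}
Take $\alpha=1$. The Schur functions are orthonormal for the Hall product, which is $\langle\rho_0f,f'\rangle$. Let $f$ be as in (a), with $\Low(f)$ of length $l$. For $f'\in\cJ_{\le l}$ with component $f'_l$ of length $l$, we have $0=\langle\rho_0f,f'\rangle=\langle\rho_0\Low(f),f'_l\rangle$. Hence $\rho_0\Low(f)\in\cW^\perp$. In weight $k$, the span of these elements and the space $\cW^\perp\cap\Lambda$ both have dimension $\#\{\lambda\vdash k:\lambda\not\subseteq\delta\}$. Part (a) follows from Corollary~\ref{cor:dual}(a).

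The coefficient of $t_{\nu_1}t_{\nu_2}\cdots$ in $s_\lambda$ is $\chi^\lambda_\nu$ times a nonzero number depending only on $\nu$. So the rank in (b) is the dimension of the part of weight $k$ of $\cJ/\cJ_{\le l-1}$. Now apply Eq~\eqref{eq:gr}.
\end{proof}

\begin{example}
Let $n=k=4$, the first value of $k$ excluded by $k<n$. The partitions contained in $\delta$ are $31$, $22$ and $211$. We have
$$4(s_{31}+s_{211})-12s_{22}=4(t_1t_3-t_2^2),$$
which is a multiple of $W_{L(0,0,1,1)}$. On the other side, $12(s_4+s_{1111})=3t_2^2+8t_1t_3+t_1^4$ gives the relation $(E_2^2+2E_1E_3)\Delta_4=0$.
\end{example}

\section{Insertion and interpolation}\label{sec:ins}

Our aim here is to select a basis of $\cD$ among the $\widetilde G_L$. We begin with a lemma on words. It is a discrete counterpart of the monomial bases in~\cite{HHMPT}, and its proof is a deletion and restriction in the spirit of~\cite{ACKMR}.

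\begin{lemma}\label{lem:interp}
Let $K_i\subseteq\{0,\ldots,i-1\}$ for $1\le i\le n$. Let $\cZ$ be the set of words obtained from the word $0$ by inserting $1,\ldots,n$ in turn, the letter $i$ being placed directly after a letter of $K_i$. Let $\pi_i$ be the number of letters to the left of $i$. Then $|\cZ|=\prod|K_i|$, and the monomials $\pi^q$ with $0\le q_i<|K_i|$ form a basis of the space of functions $\cZ\to\Q$.
\end{lemma}

\begin{proof}
Different choices give different words, so it is enough to prove that the monomials span. Their span is unchanged if constants are added to the $\pi_i$. We use induction on $\sum|K_i|$. The claim is trivial if $n=0$ or if some $K_i$ is empty. Otherwise $K_1=\{0\}$, and we let $m$ be the largest index with $0\in K_m$. Write $\cZ=\cZ'\sqcup\cZ''$, where $\cZ''$ consists of the words in which $m$ was placed after $0$.

The set $\cZ'$ is the one defined by removing $0$ from $K_m$, and $\pi_m>1$ on $\cZ'$. On $\cZ''$ we have $\pi_m=1$, since no later letter is placed directly after $0$. Deleting $m$ from the words of $\cZ''$ lowers all other $\pi_i$ by one. It identifies $\cZ''$ with the set defined on the remaining letters by replacing $m$ by $0$ in each $K_i$, $i>m$. This replacement does not change $|K_i|$, by the choice of $m$.

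Let $f$ be a function on $\cZ$. By induction, $f$ agrees on $\cZ''$ with a combination $f''$ of allowed monomials having $q_m=0$. Again by induction, $(f-f'')/(\pi_m-1)$ agrees on $\cZ'$ with a combination $f'$ of allowed monomials having $q_m<|K_m|-1$. Then $f=f''+(\pi_m-1)f'$ on all of $\cZ$.
\end{proof}

\begin{definition}
For $p\in\Nn^n$, put $p_0=-1$ and define the {\sl schedule numbers}
$$\sch_i(p)=\#\{j>i:p_j=p_i\}+\#\{0\le j<i:p_j=p_i-1\}\qquad(1\le i\le n).$$
Let $\cB$ be the set of lattice diagrams $(p,q)$ with $0\le q_i<\sch_i(p)$ for all $i$.
\end{definition}

It is convenient to give the letter $i\in\{0,\ldots,n\}$ the {\sl rank} $r_i=p_i-\frac i{n+1}$. The ranks are distinct and $r_0=-1$ is the smallest. The set
$$K_i=\{j:\ r_i-1<r_j<r_i\}\qquad(1\le i\le n)$$
has exactly $\sch_i(p)$ elements.

For $\mu\in\PF_n$, let $w(\mu)$ be the rearrangement of $(0,\ldots,n-1)$ whose entries are in the same relative order as the distinct numbers $\mu_i+\frac i{n+1}$. Since $\mu$ is a parking function, $a(\mu)=w(\mu)-\mu$ lies in $\Nn^n$. Let $\PF(p)=\{\mu\in\PF_n:a(\mu)=p\}$.

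\begin{lemma}\label{lem:block}
For $p\in\Nn^n$, the monomials $\mu^q$ with $(p,q)\in\cB$ form a basis of the functions on $\PF(p)$.
\end{lemma}

\begin{proof}
To a word $c_0c_1\cdots c_n$ in the distinct letters $0,\ldots,n$, with $c_0=0$, associate $\mu\in\mathbf Z^n$ by $\mu_{c_j}=j-1-p_{c_j}$ for $j\ge1$. Then $\mu_{c_j}+\frac{c_j}{n+1}=j-1-r_{c_j}$. The elements of $\PF(p)$ correspond bijectively to the words for which these numbers are positive and increase with $j$. This condition is
\begin{equation}\label{eq:word}
r_{c_{j+1}}<r_{c_j}+1\qquad\hbox{for all }j\ge0.
\end{equation}
Consider any word beginning with $0$ that satisfies Eq~\eqref{eq:word}, and let $i\neq0$ be its letter of largest rank. Then $i$ follows a letter of $K_i$, and deleting $i$ preserves Eq~\eqref{eq:word}. Conversely, if $i$ has larger rank than all letters of such a word, inserting it after a letter of $K_i$ preserves Eq~\eqref{eq:word}. So, once the letters are relabelled by increasing rank, our words form a set $\cZ$ as in Lemma~\ref{lem:interp}. Since $\pi_i=\mu_i+p_i+1$, that lemma gives the result.
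\end{proof}

\begin{example}
For $p=(0,1,0)$ the letters in order of rank are $0,3,1,2$, with $K_3=\{0\}$, $K_1=\{0,3\}$ and $K_2=\{1\}$. The words are $0123$ and $0312$. They give $\PF(p)=\{(0,0,2),(1,1,0)\}$, and the monomials are $1$ and $\mu_1$.
\end{example}

\begin{proposition}\label{prop:Dbasis}
We have $|\cB|=|\PF_n|$, and $\{\widetilde G_L:L\in\cB\}$ is a basis of $\cD$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:block} by summing over $p$. By Eq~\eqref{eq:Gtilde}, we must show that the matrix $\|\varepsilon(\mu+p)\mu^q\|$, with rows $(p,q)\in\cB$ and columns $\mu\in\PF_n$, is nonsingular. Let $e(p)=\sum_{i=1}^n\big(p_i-\frac i{n+1}\big)^2$. By the rearrangement inequality, $w(\mu)$ is the unique rearrangement $w$ of $(0,\ldots,n-1)$ that minimizes
$$e(w-\mu)=\sum_i\Big(w_i-\mu_i-\frac i{n+1}\Big)^2.$$
So $\varepsilon(\mu+p)\ne0$ implies that $p=a(\mu)$ or $e(p)>e(a(\mu))$. Group the rows by $p$ and the columns by $a(\mu)$, and order the groups by $e$. The matrix becomes block triangular. Up to signs of columns, its diagonal blocks are the matrices $\|\mu^q\|$ with $\mu\in\PF(p)$, and these are square and nonsingular by Lemma~\ref{lem:block}.
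\end{proof}

We also need the following count, which is due to Loehr~\cite{Loehr} (see also~\cite[Chapter 5]{Hag}). We include the argument in our notation.

\begin{lemma}\label{lem:count}
We have $\sum_{(p,q)\in\cB}|q|=\sum_{\mu\in\PF_n}(N-|\mu|)$.
\end{lemma}

\begin{proof}
Given $(p,q)\in\cB$, list the letters by increasing rank as $\tau_0=0,\tau_1,\ldots,\tau_n$, and set $\mu_{\tau_j}=j-1-q_{\tau_j}$ for $j\ge1$. If $i=\tau_j$, then $K_i=\{\tau_{j-\sch_i(p)},\ldots,\tau_{j-1}\}$. Hence
$$0\le j-\sch_i(p)\le\mu_i\le j-1 .$$
So $\mu\in\PF_n$ and $N-|\mu|=|q|$. As $|\cB|=|\PF_n|$, it suffices to show that $\mu$ determines $(p,q)$.

Suppose that $\tau_0,\ldots,\tau_{j-1}$ and their ranks are known. Let $S$ be the set of the other letters $i$ with $\mu_i\le j-1$; it contains $\tau_j$. If $i=\tau_{j'}\in S$, then $j'-\sch_i(p)\le\mu_i\le j-1<j'$, so $\tau_{j-1}\in K_i$. Thus $r_i$ lies in the interval $(r_{\tau_{j-1}},r_{\tau_{j-1}}+1)$. It is congruent to $-\frac i{n+1}$ modulo $1$, so it is determined. Finally $\tau_j$ is the element of $S$ of least rank. By induction $\mu$ determines $\tau$ and $p$, and then $q$.
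\end{proof}

\section{Bases in every bidegree}\label{sec:bihom}

It remains to show that the basis of Proposition~\ref{prop:Dbasis} is compatible with the length filtration. The symmetry between $X_n$ and $Y_n$ reduces this to Lemma~\ref{lem:count}.

\begin{theorem}\label{thm:bihom}
The set $\{G_L:L\in\cB\}$ is a basis of $\cG$. Consequently $\{\widehat{G_L}\Delta_n:L\in\cB\}$ is a basis of $H_n$, in which the element indexed by $L=(p,q)$ has bidegree $(|p|,|q|)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:deform}, $\widetilde G_L\in\cD_{\le|q|}$. So Proposition~\ref{prop:Dbasis} gives, for every $l\ge0$,
\begin{equation}\label{eq:ineq}
\dim\cD-\dim\cD_{\le l}\ \le\ \#\{(p,q)\in\cB:|q|>l\}.
\end{equation}
Sum over $l\ge0$. The right side gives $\sum_\cB|q|$. By Eq~\eqref{eq:gr} and Theorem~\ref{thm:park}, the left side gives $\sum_ll\dim\cG_l$. This is the sum of the $Y_n$-degrees of a bihomogeneous basis of $H_n$. By symmetry it equals the sum of the $X_n$-degrees, which is $\sum_\mu(N-|\mu|)$ by Theorem~\ref{thm:park}. Lemma~\ref{lem:count} says that the two totals agree. Hence Eq~\eqref{eq:ineq} is an equality for every $l$.

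It follows that the $\widetilde G_L$ with $L\in\cB$ and $|q|\le l$ form a basis of $\cD_{\le l}$. Those with $|q|=l$ give a basis of $\cD_{\le l}/\cD_{\le l-1}$, and their images under Eq~\eqref{eq:gr} are the $G_L$. This proves the first statement. The second follows from Corollary~\ref{cor:dual}(a).
\end{proof}

\begin{theorem}\label{thm:alt}
For all $n\ge1$ and all $k,l\ge0$, the set
$$\{F_g\Delta_n:\ g\hbox{ a Dyck sequence with }\dinv(g)=N-k\hbox{ and }\area(g)=l\}$$
is a basis of $A_n^{k,l}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:bihom} and Corollary~\ref{cor:dual}(b), the $G_{L^t}$ with $L\in\cB$ span $\cG$. Setting $u=0$, we see that the $W_{L^t}$ with $L\in\cB$ span $\cW$.

Let $L=(p,q)\in\cB$ with $W_{L^t}\ne0$. The cells $(q_i,p_i)$ of $L^t$ are then distinct. Let $m_r$ be the number of $i\geq1$ with $p_i=r$, and let $m_{-1}=1$. If $p_i=r$, then
$$q_i\le\sch_i(p)-1\le(m_r-1)+m_{r-1}-1.$$
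By Lemma~\ref{lem:adm}, $W_{L^t}=\pm W_{L(g)}$ for some Dyck sequence $g$. So the $C_n$ polynomials $W_{L(g)}$ span $\cW$, and by Corollary~\ref{cor:h} they are a basis. By Corollary~\ref{cor:dual}(a), the $F_g\Delta_n$ are a basis of $A_n$. Since $W_{L(g)}$ has weight $N-\dinv(g)$ and length $\area(g)$, this basis is bihomogeneous with the stated degrees.
\end{proof}

\begin{example}
For $n=4$, seven of the fourteen basis elements have $k\ge n$. Their operators are:
$$\begin{array}{c|c|c}
g&(k,l)&\pm F_g\\ \hline
0011&(4,2)&E_2^2-E_1E_3\\
0120&(4,3)&E_1^2E_2\\
0121&(4,4)&E_1^4\\
0012&(5,3)&2E_1E_2^2-E_1^2E_3\\
0112&(5,4)&E_1^3E_2\\
0122&(5,5)&E_1^5\\
0123&(6,6)&E_1^6
\end{array}$$
\end{example}

\begin{remark}
By Lemma~\ref{lem:coef}, Theorem~\ref{thm:bihom} says that the coefficients of the monomials $x^py^q$, $(p,q)\in\cB$, are coordinates on $H_n$. Up to conventions, this is the monomial basis of Carlsson and Oblomkov~\cite{CO}, and the dual form of Theorem~\ref{thm:alt} is the basis of Jiang~\cite{Jiang}. Conversely, Theorems~\ref{thm:bihom} and~\ref{thm:alt} can be deduced from their results by means of Lemma~\ref{lem:coef}. The proof given here derives both bases, and with them the formula $\sum_gq^{\dinv(g)}t^{\area(g)}$ for the Hilbert series of $A_n$~\cite{GHag,Hag}, from Theorem~\ref{thm:haiman} alone.
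\end{remark}

\begin{remark}
The bases of Sections~\ref{sec:park} and~\ref{sec:allen} are homogeneous in $X_n$ but not in $Y_n$, while the bihomogeneous bases of this section use determinants. Some set of single monomials $E_\nu\Delta_n$ is also a basis of $A_n^{k,l}$. We do not give a combinatorial rule for choosing such a set in every bidegree, although Corollary~\ref{cor:rel} describes all the relations that govern the choice.
\end{remark}

\end{document}
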